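\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ta}{\mathrm{tree}\text{-}\alpha}
\newcommand{\tmu}{\mathrm{tree}\text{-}\mu}
\DeclareMathOperator{\simw}{simw}
\DeclareMathOperator{\simv}{sim}
\DeclareMathOperator{\conv}{conv}

\title{Sim-Width and Tree-Independence Number in Induced $K_{t,t}$-Free Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tree-independence number $\ta(G)$ measures independent sets in the bags of a tree decomposition, and the sim-width $\simw(G)$ measures induced matchings across the cuts of a branch decomposition.

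Niu and Wang (arXiv, 2026) proved that $\ta(G)=O_t\bigl((s+1)^{2t^2-2t}\bigr)$ for induced $K_{t,t}$-free graphs of sim-width at most $s$. We give a short proof of the stronger bound $\ta(G)\le 7t(16s)^t$. The only result it uses without proof is that two disjoint polytopes can be separated by a hyperplane.

Changing one counting step gives $\ta(G)\le 7s(16t)^{3s+1}$. This extends the second theorem of Niu and Wang, a bound polynomial in $t$, from induced matching treewidth to sim-width.
\end{abstract}

\section{Introduction}\label{s1}

Definitions are collected in Section~\ref{s2}. Several relatives of treewidth can stay bounded on dense graphs. The tree-independence number, due to Yolov \cite{Yolov} and to Dallard et al.\ \cite{DMS}, allows large bags provided that they contain no large independent set. The induced matching treewidth $\tmu(G)$ \cite{Yolov} and the sim-width of Kang et al.\ \cite{KKST} restrict only induced matchings. Every graph $G$ satisfies
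\begin{equation}\label{eq:chain}
\simw(G)\le\tmu(G)\le\ta(G);
\end{equation}
see Bergougnoux et al.\ \cite{BKR}, or \cite[Section~2]{NR3}, for the first inequality. Complete bipartite graphs show that the last parameter can be large while the first two equal one. This leads to the following question.

\begin{problem}[Abrishami et al.\ \cite{ABC}; Brettell et al.\ \cite{BMPY}]\label{prob:sim}
Is the tree-independence number of an induced $K_{t,t}$-free graph bounded by a function of $t$ and its sim-width?
\end{problem}

Niu and Wang \cite[Theorem~1.2]{NW} solved Problem~\ref{prob:sim} with the bound $c_t(s+1)^{2t^2-2t}$ for sim-width at most $s$. Our main purpose is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $t\ge2$ and $s\ge1$ be integers. If $G$ is an induced $K_{t,t}$-free graph with $\simw(G)\le s$, then
\[
\ta(G)\le 7t(16s)^t.
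\]
\end{theorem}

Since $t\le 2t^2-2t$ for $t\ge2$, this implies their theorem with $c_t=7t\cdot16^t$. By \eqref{eq:chain}, it also improves the bound $O_t(\mu^{3t^2+1})$ of Alon et al.\ \cite{AMR} for $\tmu(G)\le\mu$ to $O_t(\mu^t)$.

One may instead fix the width and let $t$ grow.

\begin{problem}[Alon et al.\ \cite{AMR}]\label{prob:mu}
For fixed $\mu$, do induced $K_{t,t}$-free graphs with $\tmu(G)\le\mu$ have tree-independence number at most polynomial in $t$?
\end{problem}

Niu and Wang \cite[Theorem~1.4]{NW} gave a positive answer by a separate argument. Here it comes from the same argument, under a weaker hypothesis and with an explicit exponent.

\begin{theorem}\label{thm:second}
Let $t\ge2$ and $s\ge1$ be integers. If $G$ is an induced $K_{t,t}$-free graph with $\simw(G)\le s$, then
\[
\ta(G)\le 7s(16t)^{3s+1}.
\]
In particular, the bound holds for induced $K_{t,t}$-free graphs with $\tmu(G)\le s$.
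\end{theorem}

As in \cite{NW}, the main task is to cover the edges crossing a cut by a set of small independence number. Niu and Wang do this with two auxiliary graphs on the crossing edges. They use a matching-extraction lemma from \cite{AMR} and a two-graph partition lemma of Hajebi and Spirkl, whose exponential bound they first have to make polynomial \cite[Lemmas~3.2--3.4]{NW}. They then finish with a duality theorem for strong brambles. Nikabadi and Rz\k{a}\.zewski \cite{NR2} independently solved Problem~\ref{prob:sim} in qualitative form, as a case of a more general theorem. They obtain their covers from the hitting-set lemma of Hajebi and Spirkl \cite[Lemma~6.2]{HS1}, which has a second proof through a Ramsey-type theorem \cite{HS2}.

Our proof needs none of these results. The idea is that a random end of a random crossing edge cannot have the same distribution as a random vertex of a random large independent set. Two samples of the first kind are often adjacent, because there is no large induced matching. Two samples of the second kind are rarely adjacent, because there is no induced $K_{t,t}$. Hence a hyperplane separates the two kinds of distributions, and the vertices on which it has large coefficients form the cover.

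The individual tools have earlier sources. Dallard et al.\ \cite{DFGKM} find separators of small independence number by rounding a linear program with constraints indexed by independent sets of a fixed size, and our threshold step is of this kind. Chudnovsky, E~S and Lokshtanov \cite{CEL} use linear programs and their duals to bound the tree-independence number, and Tomon \cite{Tomon} applies linear programming duality to independent sets in degree-bounded graphs. Our two adjacency estimates are the count of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and the usual sample-and-delete argument; compare the extraction lemmas of \cite{AMR}. The simplification comes from applying both estimates to a single distribution. The tree decomposition is then built by the standard recursion of Robertson and Seymour \cite{RS}, adapted to independence number as in \cite{DFGKM} and \cite[Lemma~7.1]{CHLS}. We prove all of these steps in full.

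Section~\ref{s2} fixes notation and records two standard facts. Sections~\ref{s3} and~\ref{s4} prove Theorems~\ref{thm:main} and~\ref{thm:second}, and Section~\ref{s5} notes two variations.

\section{Preliminaries}\label{s2}

Graphs are finite and simple, and an edge is regarded as a set of two vertices. A graph is \emph{induced $H$-free} if none of its induced subgraphs is isomorphic to $H$. For $X\subseteq V(G)$, we write $\alpha(X)$ for the largest size of an independent subset of $X$. The neighborhood of a vertex $v$ is $N(v)$. An \emph{induced matching} is a set of pairwise disjoint edges, no two of which are joined by an edge of $G$. For nonempty sets $X,Y\subseteq V(G)$, which may overlap or coincide, put
\[
d(X,Y)=\frac{|\{(x,y)\in X\times Y: xy\in E(G)\}|}{|X|\,|Y|}.
\]

A \emph{tree decomposition} of $G$ consists of a tree and a \emph{bag} of vertices of $G$ at each node, such that each edge of $G$ lies in a bag and the nodes whose bags contain any given vertex form a nonempty subtree. Its \emph{independence number} is the largest value of $\alpha$ on a bag. The least such value over all tree decompositions is $\ta(G)$. One obtains $\tmu(G)$ by measuring a bag instead by the largest induced matching of $G$ all of whose edges meet it.

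A \emph{cut} is a partition $(A,B)$ of $V(G)$. An edge \emph{crosses} it if it meets both $A$ and $B$, and a \emph{crossing-edge cover} is a vertex set meeting every crossing edge. Let $\simv_G(A,B)$ be the largest size of an induced matching of $G$ made of crossing edges. A \emph{branch decomposition} of $G$ is a tree $T$ with leaf set $V(G)$ whose other nodes have degree three. Deleting an edge of $T$ divides the leaves into a cut, which we call a \emph{cut of $T$}. The \emph{sim-width} $\simw(G)$ is the least $s$ such that $G$ has a branch decomposition whose cuts all satisfy $\simv_G(A,B)\le s$. It is $0$ if $|V(G)|\le1$.

\begin{lemma}[Folklore]\label{lem:balanced}
Let $T$ be a branch decomposition of $G$, and let $X\subseteq V(G)$ with $|X|\ge2$. Some cut of $T$ has at least $|X|/3$ vertices of $X$ on each side.
\end{lemma}

\begin{proof}
Otherwise, direct each edge of $T$ away from the side with fewer than $|X|/3$ vertices of $X$, and take a node with no outgoing edge. If it is a leaf, then $|X|<1+|X|/3$. If it has degree three, then $|X|<3\cdot|X|/3$. Both are impossible.
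\end{proof}

We use the separating hyperplane theorem in the following textbook form.

\begin{lemma}[see {\cite[Section~1.2]{Mat}}]\label{lem:sep}
Let $P,Q\subseteq\mathbb R^n$ be convex hulls of nonempty finite sets. If $P\cap Q=\varnothing$, then there are $w\in\mathbb R^n$ and $\theta\in\mathbb R$ such that $\langle w,p\rangle>\theta>\langle w,q\rangle$ for all $p\in P$ and $q\in Q$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{s3}

We begin with the key step, which finds a cover whenever there are few edges between large independent sets.

\begin{proposition}\label{prop:cover}
Let $s$ and $k$ be positive integers, and let $G$ be a graph such that
\begin{equation}\label{eq:sparse}
d(I,J)\le\frac1{8s}\qquad\text{for all independent sets $I,J$ of size $k$.}
\end{equation}
Then every cut $(A,B)$ with $\simv_G(A,B)\le s$ has a crossing-edge cover $C$ with $\alpha(C)<k$.
\end{proposition}

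\begin{proof}
Let $F$ be the set of crossing edges and $\mathcal I$ the family of independent sets of size $k$. We may assume that both are nonempty, since otherwise $C=\varnothing$ or $C=V(G)$ works. Write $u_X\in\mathbb R^{V(G)}$ for the uniform probability distribution on a nonempty vertex set $X$. We claim that
\[
P=\conv\{u_e:e\in F\}\qquad\text{and}\qquad Q=\conv\{u_I:I\in\mathcal I\}
\]
are disjoint.

Suppose that $\sum_e\lambda_eu_e=\sum_I\eta_Iu_I$ for probability distributions $\lambda$ on $F$ and $\eta$ on $\mathcal I$. We have $d(X,Y)=u_X^{\top}Mu_Y$, where $M$ is the adjacency matrix of $G$, so bilinearity gives
\[
\sum_{e,f\in F}\lambda_e\lambda_f\,d(e,f)=\sum_{I,J\in\mathcal I}\eta_I\eta_J\,d(I,J)\le\frac1{8s}.
\]
Draw $e_1,\dots,e_{2s}$ independently from $\lambda$. Call a pair $i<j$ \emph{bad} if an end of $e_i$ is adjacent to an end of $e_j$. This includes the cases where $e_i$ and $e_j$ coincide or share an end. A bad pair has $d(e_i,e_j)\ge1/4$, so by Markov's inequality each pair is bad with probability at most $1/(2s)$. The expected number of bad pairs is thus at most $\binom{2s}{2}/(2s)<s$. Take an outcome with at most $s-1$ bad pairs and discard one index from each. At least $s+1$ indices remain, and their edges form an induced matching. This contradicts $\simv_G(A,B)\le s$ and proves the claim.

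By Lemma~\ref{lem:sep}, there are $w\colon V(G)\to\mathbb R$ and $\theta\in\mathbb R$ such that the average of $w$ is greater than $\theta$ on every $e\in F$ and less than $\theta$ on every $I\in\mathcal I$. Hence
\[
C=\{v\in V(G):w(v)>\theta\}
\]
meets every edge in $F$ and contains no member of $\mathcal I$.
\end{proof}

Condition \eqref{eq:sparse} is supplied by the count of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\begin{lemma}\label{lem:kst}
Let $t\ge2$ and $s\ge1$ be integers. Every induced $K_{t,t}$-free graph satisfies \eqref{eq:sparse} with $k=t(16s)^t$.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be independent sets of size $k$. Any $t$ vertices of $I$ have fewer than $t$ common neighbors in $J$, since otherwise there is an induced $K_{t,t}$. (This holds even if $I$ and $J$ overlap, as no vertex is its own neighbor.) For $y\in J$, put $m_y=\max\{|N(y)\cap I|-t,\,0\}$. Then $y$ is a common neighbor of at least $m_y^t$ ordered $t$-tuples of distinct vertices of $I$, so $\sum_{y\in J}m_y^t\le tk^t$. By convexity of $x\mapsto x^t$ on $[0,\infty)$,
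\[
d(I,J)\le\frac tk+\frac1k\sum_{y\in J}\frac{m_y}{k}
\le\frac tk+\Bigl(\frac1k\sum_{y\in J}\frac{m_y^t}{k^t}\Bigr)^{1/t}
\le\frac tk+\Bigl(\frac tk\Bigr)^{1/t}\le\frac1{8s}.\qedhere
\]
\end{proof}

It remains to build a tree decomposition from the covers. The next statement is \cite[Proposition~3.5]{NW} with $7k$ in place of $8k+1$. We prove it by the usual recursion \cite{RS,DFGKM,CHLS}.

\begin{proposition}\label{prop:transfer}
Let $T$ be a branch decomposition of $G$ and $k$ a positive integer. If every cut of $T$ has a crossing-edge cover of independence number at most $k$, then $\ta(G)\le7k$.
\end{proposition}

\begin{proof}
We show by induction on $|U|$ that, whenever $W\subseteq U\subseteq V(G)$ and $\alpha(W)\le6k$, the graph $G[U]$ has a tree decomposition of independence number at most $7k$ with a bag containing $W$. The proposition is the case $U=V(G)$, $W=\varnothing$.

If $\alpha(U)\le7k$, one bag suffices. Otherwise, add vertices of $U$ to $W$ until $\alpha(W)=6k$, and take an independent set $I\subseteq W$ of size $6k$. By Lemma~\ref{lem:balanced}, some cut $(A_1,A_2)$ of $T$ has at least $2k$ vertices of $I$ on each side. Let $C$ be the intersection of its cover with $U$, and put $D_i=(U\cap A_i)\setminus C$. No edge joins $D_1$ to $D_2$, and $|I\cap D_i|\ge k$ because $|I\cap C|\le k$.

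An independent subset of $W\cap D_i$ stays independent when we add $I\cap D_{3-i}$, so $\alpha(W\cap D_i)\le5k$. Therefore the sets
\[
U_i=D_i\cup C,\qquad W_i=(W\cap D_i)\cup C\qquad(i=1,2)
\]
satisfy $|U_i|<|U|$ and $\alpha(W_i)\le6k$. By induction, each $G[U_i]$ has a tree decomposition of independence number at most $7k$ with a bag containing $W_i$. Join these two bags to a new bag $W\cup C$, which has independence number at most $7k$. The result is a tree decomposition of $G[U]$, because every vertex and edge of $G[U]$ lies in $U_1$ or $U_2$, while $U_1\cap U_2=C$ and $(W\cup C)\cap U_i=W_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $|V(G)|\ge2$. Take a branch decomposition witnessing $\simw(G)\le s$, and let $k=t(16s)^t$. By Lemma~\ref{lem:kst} and Proposition~\ref{prop:cover}, each of its cuts has a crossing-edge cover of independence number less than $k$. Proposition~\ref{prop:transfer} gives $\ta(G)\le7k$.
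\end{proof}

\section{Proof of Theorem~\ref{thm:second}}\label{s4}

We only need a substitute for Lemma~\ref{lem:kst} in which $k$ is polynomial in $t$. Like Niu and Wang, we use VC-dimension. That bounded VC-dimension improves the K\H{o}v\'ari--S\'os--Tur\'an bound is well known \cite{FPSSZ}, and a related polynomial bound on degeneracy for graphs of bounded sim-width appears in \cite{NR3}.

A family $\mathcal F$ of subsets of $X$ \emph{shatters} $S\subseteq X$ if each subset of $S$ equals $R\cap S$ for some $R\in\mathcal F$. The \emph{VC-dimension} of $\mathcal F$ is the largest size of a shattered set.

\begin{lemma}[Sauer \cite{Sauer}; Shelah \cite{Shelah}]\label{lem:sauer}
Let $1\le r\le m$ be integers. A family of subsets of an $m$-element set with VC-dimension at most $r$ has at most $\sum_{i=0}^r\binom mi\le(3m/r)^r$ members.
\end{lemma}

\begin{lemma}\label{lem:vc}
Let $s\ge1$ be an integer, and let $X$ and $J$ be independent sets in a graph $G$ with $\simw(G)\le s$. Then $\{N(y)\cap X:y\in J\}$ has VC-dimension at most $3s$.
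\end{lemma}

\begin{proof}
Suppose that a set $S\subseteq X$ of size $3s+1$ is shattered. Lemma~\ref{lem:balanced} gives a cut $(A,B)$ with $\simv_G(A,B)\le s$ and distinct vertices $a_1,\dots,a_{s+1}\in S\cap A$ and $b_1,\dots,b_{s+1}\in S\cap B$. Choose $y_i\in J$ with $N(y_i)\cap S=\{a_i,b_i\}$. The $y_i$ are distinct, and they lie outside $S$ because $S$ is independent. For each $i$, one of the edges $y_ia_i$ and $y_ib_i$ crosses the cut. As $S$ and $J$ are independent, these $s+1$ crossing edges form an induced matching, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Again assume that $|V(G)|\ge2$. Put $m=16st$ and $k=m(16t)^{3s}=s(16t)^{3s+1}$. Let $I$ and $J$ be independent sets of size $k$, and let $X\subseteq I$ have size $m$.

By Lemmas~\ref{lem:sauer} and~\ref{lem:vc}, the set $N(y)\cap X$ takes at most $(16t)^{3s}$ values as $y$ ranges over $J$. A value of size at least $t$ is taken fewer than $t$ times, since $G$ is induced $K_{t,t}$-free. Thus at most $t(16t)^{3s}=k/(16s)$ vertices of $J$ have $t$ or more neighbors in $X$, and
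\[
d(X,J)\le\frac tm+\frac1{16s}=\frac1{8s}.
\]
Averaging over $X$ gives \eqref{eq:sparse}. Propositions~\ref{prop:cover} and~\ref{prop:transfer} now yield $\ta(G)\le7k$. The last assertion of the theorem follows from \eqref{eq:chain}.
\end{proof}

\section{Concluding remarks}\label{s5}

The excluded biclique enters both proofs only through \eqref{eq:sparse}. For an unbalanced biclique, the exponent therefore depends only on the smaller side, which sharpens \cite[Corollary~5.1]{NW}.

\begin{corollary}
Let $s\ge1$ and $1\le a\le b$ be integers. If $G$ is an induced $K_{a,b}$-free graph with $\simw(G)\le s$, then $\ta(G)\le7b(16s)^a$.
\end{corollary}

\begin{proof}
Let $k=b(16s)^a$, and let $I$ and $J$ be independent sets of size $k$. Any $a$ vertices of $I$ have fewer than $b$ common neighbors in $J$. Counting $a$-tuples as in Lemma~\ref{lem:kst} gives $d(I,J)\le a/k+(b/k)^{1/a}\le1/(8s)$. Now apply Propositions~\ref{prop:cover} and~\ref{prop:transfer}.
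\end{proof}

The argument also proves the hitting-set lemma of Hajebi and Spirkl \cite{HS1}, with a polynomial bound. Let $G$ be induced $K_{t,t}$-free, and let $F$ be a family of nonempty vertex sets of size at most $r$. Suppose that among any $s+1$ members of $F$, two intersect or are joined by an edge. Then some set $C$ with $\alpha(C)<k:=t(6r^2s)^t$ meets every member of $F$.

To see this, add the identity matrix to $M$ in the proof of Proposition~\ref{prop:cover}, so that $d$ counts equal pairs as well as adjacent ones. On independent sets of size $k$, the count in Lemma~\ref{lem:kst} bounds the new $d$ by $1/k+t/k+(t/k)^{1/t}\le1/(2r^2s)$. Two members of $F$ that intersect or are joined by an edge have $d\ge1/r^2$. So two samples from $\lambda$ form such a pair with probability at most $1/(2s)$, and the rest of the proof is unchanged.

\end{document}
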